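# A short proof of the foliated Milnor conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolotov proved that if all leaves of a codimension-one $C^2$ foliation of a closed Riemannian manifold have nonnegative Ricci curvature, then their fundamental groups are finitely generated and virtually abelian. We give a direct proof in which one volume count replaces the structure theory of $C^2$ foliations. It needs no transverse differentiability, and it shows that in a $C^2$ foliation the curvature hypothesis is needed only on the leaf in question.

## 1. Introduction

Let $\mathcal A$ be the class of finitely generated virtually abelian groups. It is closed under taking subgroups, quotients and finite-index overgroups.

A closed manifold with $\mathrm{Ric}\ge0$ has its fundamental group in $\mathcal A$, by Cheeger and Gromoll [CG]. For complete open manifolds the group need not be virtually abelian [W]. Milnor's conjecture [M] that it is finitely generated is also false [BNS, WY]. Leaves of foliations behave better. Adams and Freire [AF] and Adams and Stuck [AS] proved splitting theorems for typical leaves. Bolotov [B2] proved that $\pi_1L\in\mathcal A$ for every leaf $L$ of a codimension-one $C^2$ foliation of a closed manifold whose leaves all have $\mathrm{Ric}\ge 0$.

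Bolotov's proof is the only previous one I know. It first shows that the foliation is almost without holonomy (see also [B1]), using theorems of Plante, Plante–Thurston and Nishimori and the exponential growth of resilient leaves. It then applies the structure theorems of Novikov and Imanishi. It concludes with the theorems of Adams–Stuck and Wilking and an analysis of geodesic loops based along a ray.

We use none of these results, and prove a stronger statement.

**Theorem.** *Let $\mathcal F$ be a codimension-one $C^0$ foliation of a closed Riemannian manifold $M$, with $C^2$ leaves and continuous tangent field $T\mathcal F$. Let $L$ be a leaf. If every leaf in the closure $\overline L$ has $\mathrm{Ric}\ge0$ in the induced metric, then $\pi_1L$ is finitely generated and virtually abelian.*

For a $C^2$ foliation, the Gauss equation shows that the leafwise Ricci tensor is continuous on $M$. So the hypothesis passes from $L$ to $\overline L$, and we obtain the following.

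**Corollary.** *If one leaf $L$ of a codimension-one $C^2$ foliation of a closed Riemannian manifold has $\mathrm{Ric}\ge0$, then $\pi_1L\in\mathcal A$.*

The new idea is that we never need to understand all of $L$. By a volume count in the spirit of Milnor [M] and Anderson [An], one cone-shaped piece of $L$ carries a finite-index subgroup of $\pi_1L$. We obtain such a piece by sliding part of a leaf of a minimal set onto $L$. Near a compact leaf, the order on a transversal lets us slide a whole orthant.

## 2. Standard tools

Leaves are complete, and $n$ denotes their dimension. A tilde on a manifold denotes its universal cover.

### Geometry

Let $X$ be a complete $n$-manifold with $\mathrm{Ric}\ge0$. Curvature enters only through the following two facts [CG, Pe].

**(BG) Bishop–Gromov.** For $\mu\ge1$ we have $\operatorname{vol}B(x,\mu r)\le \mu^n\operatorname{vol}B(x,r)$.

**(CG) Splitting.** If $X$ contains a distance-preserving copy of $\mathbb R^k$, then $X$ is isometric to a product $N\times\mathbb R^k$. (Apply the splitting theorem to the coordinate axes in turn.)

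Call a complete connected manifold $K$ *split* if $\widetilde K=N\times\mathbb R^k$ with $N$ compact. Isometries of $\widetilde K$ then respect the product, so $\pi_1K$ acts on $\mathbb R^k$ with finite kernel and discrete image. Bieberbach's theorem on discrete Euclidean groups [R, §5.4] gives the following.

**(B) Bieberbach.** If $K$ is split, there are a $\pi_1K$-invariant affine subspace $P\subset\mathbb R^k$ and a finite-index subgroup $A\cong\mathbb Z^{\dim P}$ of $\pi_1K$ acting on $P$ as a lattice of translations. In particular $\pi_1K\in\mathcal A$. If $K$ is compact, then $P=\mathbb R^k$.

The finite kernel $F$ is harmless here. Suitable powers of lifts of a lattice basis centralize $F$, and the $|F|$-th powers of these commute and generate $A$.

*Regularity.* For smooth leaves, (BG) and (CG) are classical. On a leaf that is only $C^2$, the Ricci tensor is defined by the Gauss equation, and smooth approximation shows that it equals the distributional Ricci tensor of the induced $C^1$ metric. If it is nonnegative, the universal cover is an $\mathrm{RCD}(0,n)$ space [MR]. So (BG) and (CG) still hold [S, G], with $N$ a length space, and this suffices below.

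### Foliations

Passing to a double cover of $M$ replaces $\pi_1L$ by a subgroup of index at most two. So we may assume that there is a smooth flow $\phi_s$ transverse to $\mathcal F$. Our flow boxes have flow segments as their verticals.

Let $p:Y\to K$ be a local isometry from a connected manifold to a leaf. The map
$$\Phi:Y\times\mathbb R\to M,\qquad \Phi(y,s)=\phi_s(p(y)),$$
pulls $\mathcal F$ back to a foliation transverse to the vertical lines. A *sheet* over $Y$ is a continuous function $u:Y\to\mathbb R$ whose graph is a leaf of this foliation. Being a sheet is a local property, and $0$ is a sheet. We use four elementary facts; see [CC] for background.

**(F1) Order.** Two sheets over $Y$ either coincide or one is everywhere smaller than the other, because distinct leaves are disjoint.

**(F2) Trapping.** Fix $y\in Y$ and $b>0$. Over a small disc about $y$ there are sheets $u_t$, $0\le t\le b$, with $u_t(y)=t$, whose graphs fill the region between $0$ and $u_b$. (Cover $\{y\}\times[0,b]$ by finitely many flow boxes.) Consequently, a leaf lying between $0$ and a positive sheet over $Y$ is a covering space of $Y$. If $Y$ is simply connected, that leaf is the graph of a sheet.

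**(F3) Reeb's lifting lemma.** Let $\psi:Q\to K$ be a continuous map from a compact, simply connected, locally path-connected space to a leaf, and let $x_0\in Q$. For small $|s|$ there is a continuous $u_s:Q\to\mathbb R$ with $u_s(x_0)=s$ such that $x\mapsto\phi_{u_s(x)}(\psi(x))$ is a continuous map into a leaf. Moreover $u_s\to0$ uniformly as $s\to0$.

**(F4) Distortion.** Sliding a path from one leaf to another, by continuously varying flow times in $[-\varepsilon,\varepsilon]$, changes its length by a factor of at most $\lambda(\varepsilon)<\infty$. Here $\lambda(\varepsilon)\to1$ as $\varepsilon\to0$. Indeed, the derivative of the sliding map is $d\phi_s$ followed by projection to $T\mathcal F$ along the flow, and $M$ is compact.

## 3. Two lemmas

Call a connected open subset $D$ of a complete manifold *wide* if there is a Lipschitz path $c:[0,\infty)\to D$ with $B(c(t),t)\subset D$ for all $t$. An orthant is an example.

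**Lemma 1 (packing).** *Let $\widehat D$ be a Riemannian covering of a wide set $D$, and let $X$ be a complete $n$-manifold with $\mathrm{Ric}\ge0$. Let $f:\widehat D\to X$ be a local diffeomorphism that multiplies lengths by factors in $[1/\lambda,\lambda]$. Let $(\gamma_j)_{j\in J}$ be isometries of $X$, and suppose that for some $q<\infty$ each point lies in $\gamma_jf(\widehat D)$ for at most $q$ indices $j$. Then $J$ is finite.*

*Proof.* Lift $c$ to a path $\hat c$ in $\widehat D$ and put $x_t=f(\hat c(\lambda t))$. Then $d(x_0,x_t)\le Ct$ for some constant $C$. Every path of length less than $t$ from $x_t$ lifts through $f$: its partial lifts from $\hat c(\lambda t)$ have length less than $\lambda t$, so their projections cannot reach $\partial D$. Hence $B(x_t,t)\subset f(\widehat D)$.

Fix $m$ indices $j$. We have $d(x_t,\gamma_jx_t)\le 2Ct+d(x_0,\gamma_jx_0)$. So for large $t$ the $m$ balls $\gamma_jB(x_t,t)$ lie in $B(x_t,(2C+2)t)$. They cover each point at most $q$ times, and (BG) gives
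$$m\operatorname{vol}B(x_t,t)\le q\,(2C+2)^n\operatorname{vol}B(x_t,t).$$
Thus $m\le q(2C+2)^n$. ∎

A *minimal set* is a nonempty closed union of leaves in which every leaf is dense. The next lemma adapts Cheeger and Gromoll's argument for closed manifolds. Related limit arguments appear in [AS] and [B2]. Because we work in universal covers, we need no hypothesis on holonomy.

**Lemma 2.** *If the leaves of a minimal set $Z$ have $\mathrm{Ric}\ge0$, then they are all split.*

*Proof.* For a leaf $K$, let $k(K)$ be the largest $k$ such that $\widetilde K$ contains a distance-preserving copy of $\mathbb R^k$.

*Claim. Let $\tilde\sigma_i$ be distance-preserving maps from the balls $B(0,i)\subset\mathbb R^j$ to $\widetilde K$, with projections $\sigma_i$ to $K$. If $\sigma_i(0)$ converges in $M$ to a point of a leaf $K'$, then $k(K')\ge j$.*

By Arzelà–Ascoli, we may assume that $\sigma_i$ converges locally uniformly to a $1$-Lipschitz map $\sigma:\mathbb R^j\to M$. Each $\sigma_i$ sends small balls into single plaques, hence so does $\sigma$. So $\sigma$ maps into $K'$ and has a $1$-Lipschitz lift $\tilde\sigma:\mathbb R^j\to\widetilde{K'}$.

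Suppose that $d(\tilde\sigma(a),\tilde\sigma(b))=\ell<|a-b|$. Then $c=\sigma|_{[a,b]}$ is homotopic in $K'$, with fixed endpoints, to a path of length $\ell$. For large $i$, use (F3) to slide this homotopy so that its initial point lies in the plaque of $\sigma_i(a)$. By (F4), we get a homotopy in $K$, with fixed endpoints, from a path $c_i$ to a path of length $\ell+o(1)$.

The paths $c_i$ and $\sigma_i|_{[a,b]}$ start in the same plaque and both converge uniformly to $c$. So they run through the same plaques in a fixed chain of flow boxes along $c$. They are therefore homotopic in $K$ by a homotopy whose endpoints trace paths of length $o(1)$. This gives
$$|a-b|=d(\tilde\sigma_i(a),\tilde\sigma_i(b))\le\ell+o(1),$$
a contradiction. So $\tilde\sigma$ preserves distances, and the claim follows.

Now let $K\subset Z$ and $k=k(K)$. By (CG), $\widetilde K=N\times\mathbb R^k$, so a copy of $\mathbb R^k$ passes through every point of $\widetilde K$. Since $K$ is dense in $Z$, the claim gives $k(K')\ge k$ for every leaf $K'\subset Z$. By symmetry, equality holds.

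If $N$ were noncompact, it would contain arbitrarily long minimizing segments, so $\widetilde K$ would contain arbitrarily large Euclidean $(k+1)$-balls. The projections of their centres subconverge in $Z$. The claim would then give a leaf $K'\subset Z$ with $k(K')\ge k+1$, a contradiction. ∎

## 4. Proof of the theorem

Let $\Gamma=\pi_1L$, acting on $\widetilde L$. By compactness and Zorn's lemma, $\overline L$ contains a minimal set $Z$. Its leaves are split by Lemma 2. If $L\subset Z$, we are done by (B).

Assume from now on that $L\cap Z=\emptyset$. For each $z\in Z$ there are arbitrarily small $s\ne0$ with $\phi_s(z)\in L$. It suffices to find a finite-index subgroup $H\le\Gamma$ with $H\in\mathcal A$.

### Case 1: $Z$ is a compact leaf $K$

Choose $\varepsilon>0$ so that $(z,s)\mapsto\phi_s(z)$ is injective on $K\times[-\varepsilon,\varepsilon]$. Let $p:N\times\mathbb R^k\to K$ be the universal covering. Take $A$ as in (B), let $q$ be its index, and let $a_1,\dots,a_k$ be a basis of $A$. Choose linear coordinates on $\mathbb R^k$ in which $a_i$ adds $1$ to the $i$-th coordinate.

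A *brick* is a set $N\times I_1\times\dots\times I_k$, where the $I_i$ are open intervals. Bricks are simply connected and are permuted by $A$. A nonempty intersection of two bricks is a brick.

**Step 1: an orthant slides onto $L$.** Put $U_0=N\times(-1,1)^k$. By (F3) there is a sheet $u$ over $U_0$, with $|u|<\varepsilon$, whose graph is mapped into $L$ by $\Phi$. Reversing the flow if necessary, we have $u>0$. By (F1), the sheets $u$ and $u\circ a_i^{-1}$ are comparable on $U_0\cap a_iU_0$. Replacing $a_i$ by $a_i^{-1}$ and reversing the $i$-th coordinate if necessary, we arrange that
$$u\le u\circ a_i^{-1}\quad\text{on }U_0\cap a_iU_0,\qquad i=1,\dots,k.\tag{1}$$

Suppose that $u$ has been extended to a sheet over a brick $U\supset U_0$, with $0<u<\varepsilon$. Then $v=u\circ a_i^{-1}$ is a sheet over $a_iU$, with $0<v<\varepsilon$. Pick $y\in U_0\cap a_iU_0$. By (1) we have $0<u(y)\le v(y)$, so (F2) gives a sheet $w$ over $a_iU$ with $w(y)=u(y)$ and $0<w\le v$. By (F1), $w=u$ on $U\cap a_iU$. Hence $u$ extends to the larger brick $U\cup a_iU$, still with $0<u<\varepsilon$.

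Cycling repeatedly through $i=1,\dots,k$, we extend $u$ to the wide set
$$D=N\times(-1,\infty)^k .$$
Let $f:D\to\widetilde L$ be a lift of the map $y\mapsto\Phi(y,u(y))\in L$. It is a local diffeomorphism, and by (F4) it changes lengths by a bounded factor.

**Step 2: an abelian subgroup.** Let $A_0$ be the set of $a\in A$ such that $u(ay)=u(y)$ for some $y\in D\cap a^{-1}D$. By (F1), this equality then holds on all of $D\cap a^{-1}D$. There $f\circ a$ and $f$ lift the same map, so
$$f\circ a=h(a)\circ f$$
for a unique $h(a)\in\Gamma$.

Any finitely many $A$-translates of $D$ have a common point. Given $a,b\in A_0$, choose $y$ with $y,by,aby\in D$. Then $u(aby)=u(y)$ and $f(aby)=h(a)h(b)f(y)$. Also $A_0$ contains the identity and is closed under inversion. So $A_0$ is a subgroup of $A\cong\mathbb Z^k$, and $h$ is a homomorphism. Its image $H=h(A_0)$ is finitely generated and abelian.

**Step 3: $H$ has finite index.** Let $(\gamma_j)$ represent the distinct left cosets of $H$. Suppose that one point of $\widetilde L$ equals $\gamma_jf(y_j)$, with $y_j\in D$, for $q+1$ indices $j$. Project this point to $M$. By the choice of $\varepsilon$, both $p(y_j)$ and $u(y_j)$ are independent of $j$.

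A fibre of $p$ consists of $q$ orbits of $A$, so $y_j=ay_i$ for some $i\ne j$ and $a\in A$. Then $a\in A_0$, and
$$\gamma_if(y_i)=\gamma_jf(ay_i)=\gamma_jh(a)f(y_i).$$
Since $\Gamma$ acts freely, $\gamma_i=\gamma_jh(a)\in\gamma_jH$, a contradiction. So each point lies in at most $q$ of the sets $\gamma_jf(D)$. By Lemma 1, $H$ has finite index.

### Case 2: all leaves of $Z$ are noncompact

Under Bolotov's hypotheses this case does not occur. Indeed, Plante [Pl] showed that when the leaves of a codimension-one $C^2$ foliation of a closed connected manifold grow subexponentially, every proper minimal set is a compact leaf. We argue directly, so that nothing depends on that theorem. Step 2 below is an elementary instance of Dippolito's separation of thick and thin gaps [D].

**Step 1: the ends of a leaf $K\subset Z$.** With $P$ as in (B), the distance to $N\times P$ descends to a proper $1$-Lipschitz function $\rho$ on $K$. Let $E$ be either $K$ or a component of $\{\rho>R\}$, where $R>0$. Then
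$$E\text{ is wide and }\pi_1E\in\mathcal A.\tag{2}$$
For $E=K$, use a constant path and (B). Otherwise, a ray leading orthogonally away from $N\times P$ shows that $E$ is wide. Moreover $E\cong\Sigma\times(R,\infty)$, where $\Sigma$ is a component of $\{\rho=R\}$. This $\Sigma$ is isometrically covered by $N\times P\times S$, where $S$ is a point, a circle or a round sphere. So $\Sigma$ is split, and (B) applies.

**Step 2: $L$ enters a thin gap.** Let $T$ be the set of $z\in Z$ such that at least one of the arcs $\phi_{(0,1)}(z)$ and $\phi_{(-1,0)}(z)$ misses $Z$. Cover $M$ by finitely many compact flow boxes whose verticals are traversed in time less than $1$. In each box, $T$ can meet only the highest and the lowest plaque of $Z$. So $T$ lies in finitely many plaques.

In each leaf containing some of these plaques, enclose them in a set $\{\rho\le R\}$ with $R>0$. The union $Z_0$ of these finitely many sets is compact and contains $T$. It is not all of $Z$, because the leaves of $Z$ are noncompact.

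Starting from a point of $Z\setminus Z_0$, choose a flow segment that ends in $L$ and is short enough to miss $Z_0$. Reversing the flow if necessary, we may assume that it runs forward. Let $z$ be its last point in $Z$, and write its endpoint as $\phi_s(z)\in L$.

Let $K$ be the leaf of $z$, and let $E$ be the component of $K\setminus Z_0$ containing $z$. Then (2) holds for $E$. For $y\in E$ put
$$g(y)=\inf\{t>0:\phi_t(y)\in Z\}.$$
We have $g<1$, since $E$ misses $T$. Also $g(z)>s>0$.

Given $y\in E$, take the local sheets $u_t$, $0\le t\le1$, of (F2). The graph of each either maps into $Z$ or misses $Z$, so $g=u_{g(y)}$ near $y$. Thus $g$ is a sheet over $E$, and it is positive by (F1).

**Step 3: the subgroup.** By (F2), the leaf $W$ of $E\times\mathbb R$ through $(z,s)$ is a covering space of $E$, lying strictly between $0$ and $g$. The map $\Phi$ is injective on $W$: the backward orbit of $\Phi(y,t)$ first meets $Z$ at the point $y$, after time $t$. So $V=\Phi(W)$ is a connected open subset of $L$ that covers $E$. By (2), $\pi_1V\in\mathcal A$.

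Let $\widehat V$ be a component of the preimage of $V$ in $\widetilde L$. Its stabilizer $H\le\Gamma$ is a quotient of $\pi_1V$, so $H\in\mathcal A$. The covering $\widehat V\to E$ changes lengths by a bounded factor, by (F4). The translates of $\widehat V$ by representatives of distinct left cosets of $H$ are disjoint. Give $\widehat V$ the metric lifted from the wide set $E$, and apply Lemma 1 to the inclusion $\widehat V\to\widetilde L$ with $q=1$. It shows that $H$ has finite index.

This proves the theorem. ∎
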